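\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\centerline{\bf Short proofs of Lusin-type estimates}
\centerline{\bf for Sobolev functions on Gaussian spaces}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip .1in

We give a short proof, with constant $1$, of Shaposhnikov's pointwise Lipschitz estimate for functions on the Wiener space with gradient in $L\log L$. The accompanying Lusin-type theorem is obtained by an elementary projection argument, which also covers $W^{1,1}$ and $BV$ and gives the optimal constant. Both proofs apply to Da Prato's Sobolev spaces.

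\vskip .1in
AMS Subject Classification: 46E35, 28C20, 60H07

Keywords: Wiener space, Lipschitz approximation, subordination, metric projection

\section{Introduction}

A function $f$ on a metric measure space $(X,d,m)$ has the Lusin--Lipschitz property if it can be made Lipschitz by a modification on a set of arbitrarily small measure. This is usually deduced from an inequality
\begin{equation}\label{eq:hajlasz}
|f(x)-f(y)|\le d(x,y)\bigl(N(x)+N(y)\bigr),
\end{equation}
valid off a null set, with $N$ finite almost everywhere. For Sobolev functions on $\R^d$ one can take for $N$ a multiple of the Hardy--Littlewood maximal function of $|\nabla f|$, see \cite{Liu}, \cite{Hajlasz}. The proof uses the doubling property, which Gaussian measures lack.

For $f\in W^{1,p}$, $p>1$, on a Wiener space $(\cW,\cH,\mu)$, L.~Ambrosio, E.~Bru\`e and D.~Trevisan \cite{ABT} obtained \eqref{eq:hajlasz} by smoothing $f$ with the Ornstein--Uhlenbeck semigroup $T_t=e^{tL}$; see also \cite{CTT} for $RCD(K,\infty)$ spaces. Their method meets two obstacles at $p=1$. Meyer's inequalities fail, and the weak type $(1,1)$ of $\sup_tT_t$ is an open problem (see \cite{WYZZZ} for its present state). A.~Shaposhnikov \cite{Sha} got around both for $|\nabla f|\in L\log L$ by using Shigekawa's inequality \cite{Shigekawa}
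\begin{equation}\label{eq:shigekawa}
\|\sqrt{-L}f\|_1\le C\|\nabla f\|_{L\log L}
\end{equation}
and the ergodic maximal function
\begin{equation}\label{eq:star}
u^*(x):=\sup_{t>0}\frac1t\int_0^tT_su(x)\,ds,\qquad u\ge0.
\end{equation}
His main result \cite[Theorem 4.6]{Sha} states that, off a null set,
\begin{equation}\label{eq:main}
\begin{gathered}
|f(x)-f(y)|\le C|x-y|_{\cH}\bigl(M(x)+M(y)\bigr),\\
M:=|\sqrt{-L}f|^*+|\nabla f|^*.
\end{gathered}
\end{equation}
He deduces the Lusin--Lipschitz property \cite[Theorem 4.7]{Sha}, proves the same results for Da Prato's spaces, and leaves the cases of $W^{1,1}$ and $BV$ open. The proof works with the averages $t^{-1}\int_t^{2t}T_s\,ds$. Their approximation error is given by a sign-changing kernel, which is computed piecewise, differentiated and integrated by parts. The proof also uses the Bellman function estimates of \cite{CD} for the Riesz transform and a measurable extension theorem for $\cH$-Lipschitz functions.

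In this note we prove all these theorems by simpler means. For \eqref{eq:main} we smooth $f$ by the Poisson semigroup $e^{-r\sqrt{-L}}$ with $r=|x-y|_{\cH}$. Then a single positive decreasing kernel of total mass $r$ controls both the approximation error and the oscillation of the smoothed function, and \eqref{eq:main} follows with $C=1$. The smoothing scheme and the use of log-convexity come from \cite{ABT}, and the use of \eqref{eq:star} in this problem comes from \cite{Sha}. The domination of Poisson integrals by ergodic averages is classical, see \cite{Stein}. We also include a direct proof of \eqref{eq:shigekawa}. It is a variant of G.~Pisier's transference argument \cite{Pisier} (see also \cite{Calderon}), in which a stationary Gaussian process replaces the rotation so that all covariances are treated at once.

For the Lusin--Lipschitz property we need no semigroup, maximal function or Riesz transform. Let $g$ be the $\lambda$-Lipschitz function nearest to a smooth $f$ in $L^2$. Then $|\nabla g|=\lambda$ almost everywhere on $\{f\ne g\}$, and rotation invariance gives $\|\nabla g\|_1\le\|\nabla f\|_1$. Hence
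\begin{equation}\label{eq:lusin}
\mu(f\ne g)\le\frac{\|\nabla f\|_1}{\lambda}.
\end{equation}
This bound passes to $W^{1,1}$ and $BV$, so it also settles the cases left open in \cite[Remark 4.8]{Sha}. The projection and the saturation of its constraint are familiar from sandpile models \cite{AEW}, \cite{Prigozhin}, and a $BV$ estimate for a different projection appears in \cite{DMSV}. The idea of bounding an exceptional set through a saturated constraint is borrowed from the recent obstacle-problem proofs of dimension-free weak type estimates for Riesz transforms \cite{OSS}, \cite{GM}. To our knowledge \eqref{eq:lusin} is new.

Section 2 collects the abstract tools. Section 3 proves three inequalities in $\R^d$, and Section 4 passes to the limit. The proof of \eqref{eq:lusin} consists of Lemma~\ref{le:projection} and Theorems~\ref{th:nearest} and~\ref{th:lusin}; the proof of \eqref{eq:main} does not use these three statements.

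\section{Abstract semigroup and projection lemmas}

Let $(X,m)$ be a probability space and let $T_t=e^{tL}$ be a strongly continuous symmetric Markov semigroup on $L^2(m)$ given by jointly measurable kernels. Then \eqref{eq:star} defines $u^*$ at every point. The supremum may be taken over rational $t$, so $u^*$ is measurable, and changing $u$ on a null set changes $u^*$ only on a null set. We recall the Hopf--Dunford--Schwartz inequality \cite[VIII.6--7]{DS}.

\begin{proposition}\label{pr:hopf}
If $0\le u\in L^1(m)$ and $\lambda>0$, then $m(u^*>\lambda)\le\|u\|_1/\lambda$.
\end{proposition}

We also use the classical subordination formula (see \cite{Stein}): for $a\ge0$ and $r>0$,
\begin{equation}\label{eq:subordination}
e^{-r\sqrt a}=\int_0^\infty\eta_r(t)e^{-at}\,dt,\qquad
\eta_r(t):=\frac{r\,e^{-r^2/(4t)}}{2\sqrt\pi\,t^{3/2}}.
\end{equation}
Our kernel is
$$
k_r(t):=\int_0^r\eta_s(t)\,ds=\frac{1-e^{-r^2/(4t)}}{\sqrt{\pi t}}.
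$$

\begin{lemma}\label{le:kernel}
For $r>0$, $f\in D(\sqrt{-L})$ and measurable $u\ge0$,
\begin{gather}
f=\int_0^\infty\eta_r(t)T_tf\,dt+\int_0^\infty k_r(t)T_t\sqrt{-L}f\,dt,\label{eq:identity}\\
\int_0^\infty k_r(t)T_tu\,dt\le r\,u^*,\label{eq:domination}\\
\frac r2\,e^{r^2/(16t)}\eta_r(t)\le k_r(t),\qquad t>0.\label{eq:comparison}
\end{gather}
\end{lemma}

\begin{proof}
Insert \eqref{eq:subordination} into $1=e^{-r\sqrt a}+\sqrt a\int_0^re^{-s\sqrt a}\,ds$ and apply the spectral theorem to get \eqref{eq:identity}.

Each $\eta_s$ is a probability density, so $k_r$ has integral $r$. Since $k_r$ is decreasing, $k_r/r$ is a mixture of uniform densities on intervals $(0,t)$. This gives \eqref{eq:domination}.

With $z=r^2/(4t)$, inequality \eqref{eq:comparison} reads $ze^{-3z/4}\le1-e^{-z}$. It holds because $1-e^{-z}=2e^{-z/2}\sinh(z/2)\ge ze^{-z/2}$.
\end{proof}

As in \cite{Sha}, $D_1(\sqrt{-L})$ denotes the domain of the closure of $\sqrt{-L}$ in $L^1$. To see that the closure exists, note that the operators
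\begin{equation}\label{eq:S}
S_r:=\frac1r\int_0^\infty k_r(t)T_t\,dt=\int_0^\infty k_1(t)T_{r^2t}\,dt
\end{equation}
tend strongly to the identity in $L^1$ as $r\to0$. If $f_n\to0$ and $\sqrt{-L}f_n\to g$ in $L^1$, then $S_rg=0$ by \eqref{eq:identity}, so $g=0$.

Next, let $K\subset L^2(m)$ be a nonempty closed convex set. The point $\Pi f\in K$ nearest to $f$ is characterized by
\begin{equation}\label{eq:vi}
\int(f-\Pi f)(v-\Pi f)\,dm\le0\qquad\text{for all }v\in K.
\end{equation}
The following lemma is standard; its last step is the argument of Crandall and Tartar \cite{CT}.

\begin{lemma}\label{le:projection}
If $K$ is stable under $\min$, $\max$ and addition of constants, then $\|\Pi f_1-\Pi f_2\|_1\le\|f_1-f_2\|_1$ for all $f_1,f_2\in L^2(m)$.
\end{lemma}

\begin{proof}
Taking $v=\Pi f\pm1$ in \eqref{eq:vi} shows that $\Pi$ preserves integrals. Suppose that $f_1\le f_2$ and put $w=(\Pi f_1-\Pi f_2)^+$. The functions $\Pi f_1-w$ and $\Pi f_2+w$ are the minimum and maximum of $\Pi f_1$ and $\Pi f_2$. Use them in \eqref{eq:vi} for $f_1$ and $f_2$ respectively and add:
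$$
\int w^2\,dm\le\int(f_1-f_2)w\,dm\le0.
$$
So $\Pi$ preserves order. For arbitrary $f_1,f_2$ it follows that
$$
|\Pi f_1-\Pi f_2|\le\Pi\max(f_1,f_2)-\Pi\min(f_1,f_2),
$$
and the right-hand side has integral $\|f_1-f_2\|_1$.
\end{proof}

\section{Dimension-free inequalities in $\R^d$}

In this section $m$ is the centered Gaussian measure on $\R^d$ with covariance $Q=\operatorname{diag}(q_1,\dots,q_d)>0$, and
\begin{equation}\label{eq:mehler}
T_tf(x)=\int f\Bigl(e^{-tQ^{-1}}x+\sqrt{1-e^{-2tQ^{-1}}}\,y\Bigr)\,dm(y).
\end{equation}
The generator is $L=\Delta-\langle Q^{-1}x,\nabla\rangle$, and differentiation of \eqref{eq:mehler} gives $|\nabla T_tf|\le T_t|\nabla f|$. Every polynomial is a finite sum of eigenfunctions of $L$ (Hermite polynomials), so for polynomials \eqref{eq:identity} holds at every point.

\begin{theorem}\label{th:pointwise}
Let $f$ be a polynomial and $u=|\nabla f|+|\sqrt{-L}f|$. Then
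$$
|f(x)-f(y)|\le|x-y|\bigl(u^*(x)+u^*(y)\bigr),\qquad x,y\in\R^d.
$$
\end{theorem}

\begin{proof}
Let $h=y-x$ and $r=|h|>0$, and let $p_t(x,w)$ be the Gaussian kernel of $T_t$. The Hessian of $\log p_t(\cdot,w)$ is diagonal, with entries
$$
-\frac{1}{q_k(e^{2t/q_k}-1)}\ge-\frac1{2t}.
$$
Hence $s\mapsto e^{-s(1-s)r^2/(4t)}p_t(x+sh,w)$ is log-convex, and in particular convex. Therefore, for $0\le s\le1$,
$$
p_t(x+sh,w)\le e^{r^2/(16t)}\bigl((1-s)p_t(x,w)+s\,p_t(y,w)\bigr).
$$
It follows that
\begin{align*}
|T_tf(x)-T_tf(y)|&\le r\int_0^1T_t|\nabla f|(x+sh)\,ds\\
&\le\frac r2\,e^{r^2/(16t)}\bigl(T_t|\nabla f|(x)+T_t|\nabla f|(y)\bigr).
\end{align*}
Now subtract the identities \eqref{eq:identity} at $x$ and at $y$. By the last estimate and \eqref{eq:comparison},
$$
|f(x)-f(y)|\le\int_0^\infty k_r(t)\bigl(T_tu(x)+T_tu(y)\bigr)\,dt,
$$
and \eqref{eq:domination} completes the proof.
\end{proof}

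Put $\Phi(a)=a\log(1+a)$ and
$$
\|u\|_{L\log L}=\inf\Bigl\{c>0:\int\Phi(|u|/c)\,dm\le1\Bigr\}.
$$
Up to absolute constants this is the norm used in \cite{Sha}. We need Zygmund's inequality for the truncated Hilbert transform on the line (see \cite[Chapter I]{CZ}): there is an absolute constant $C_0$ such that for all $\delta\in(0,1)$ and all continuous $\varphi$,
\begin{equation}\label{eq:zygmund}
\int_{-1}^1\Bigl|\int_{\delta<|s|<1}\varphi(t+s)\,\frac{ds}s\Bigr|\,dt
\le C_0\int_{-2}^2\bigl(1+\Phi(|\varphi(t)|)\bigr)\,dt.
\end{equation}
The next statement is due to Shigekawa \cite{Shigekawa} for $Q=I$ and is \cite[Theorem 3.1]{Sha} in general.

\begin{theorem}\label{th:meyer}
There is an absolute constant $C$ such that for every polynomial $f$,
$$
\|\sqrt{-L}f\|_1\le C\|\nabla f\|_{L\log L}.
$$
\end{theorem}

\begin{proof}
We may assume $\|\nabla f\|_{L\log L}=1$. Let $Z(s)$, $s\in\R$, be the stationary centered Gaussian process in $\R^d$ with independent coordinates and
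$$
\E Z_k(s)Z_k(t)=q_ke^{-(s-t)^2/q_k}.
$$
Its covariance is smooth, so we may take its paths to be smooth. The vector $Z(s)$ has law $m$. Differentiation of the covariance shows that $Z'(s)$ is independent of $Z(s)$ and has law $N(0,2I)$. Comparison with \eqref{eq:mehler} gives
\begin{equation}\label{eq:conditional}
\E\bigl[f(Z(s))\mid Z(0)\bigr]=T_{s^2}f(Z(0)).
\end{equation}

Put
$$
G(s)=\frac d{ds}f(Z(s))=\langle\nabla f(Z(s)),Z'(s)\rangle,\qquad
J_n=\int_{1/n<|s|<n}G(s)\,\frac{ds}s.
$$
The derivative exists in $L^1$ as well, so \eqref{eq:conditional} yields $\E[G(s)\mid Z(0)]=2sLT_{s^2}f(Z(0))$. Expand $f$ in eigenfunctions and use $\int_0^\infty ae^{-as^2}\,ds=\frac12\sqrt{\pi a}$. We obtain, in $L^1$,
$$
\E[J_n\mid Z(0)]=4\int_{1/n}^nLT_{s^2}f(Z(0))\,ds\longrightarrow-2\sqrt\pi\,\sqrt{-L}f(Z(0)).
$$
Thus it suffices to bound $\E|J_n|$ by an absolute constant.

Apply \eqref{eq:zygmund} with $\varphi(t)=G(nt)$ and $\delta=n^{-2}$, and take expectations. By stationarity,
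$$
\E|J_n|\le2C_0\bigl(1+\E\Phi(|G(0)|)\bigr).
$$
The variable $G(0)$ has the law of $\xi\,|\nabla f(Z(0))|$, where $\xi\sim N(0,2)$ is independent of $Z(0)$. Since $\Phi(ab)\le b\Phi(a)+a\Phi(b)$ and $a\le2+\Phi(a)$, our normalization gives $\E\Phi(|G(0)|)\le\E|\xi|+3\E\Phi(|\xi|)$.
\end{proof}

We turn to \eqref{eq:lusin}. Fix $\lambda>0$ and let $\Pi$ be the projection in $L^2(m)$ onto the closed convex set of $\lambda$-Lipschitz functions. Lemma~\ref{le:projection} applies to this set.

Note that \emph{$\Pi f$ does not change when dummy variables are added}. Indeed, let $m'$ be a nondegenerate Gaussian measure on $\R^{d'}$. If $v$ is $\lambda$-Lipschitz on $\R^{d+d'}$, then $\int v(\cdot,y)\,dm'(y)$ is $\lambda$-Lipschitz on $\R^d$. So \eqref{eq:vi} for $m$ implies \eqref{eq:vi} for $m\otimes m'$, with the same $f$ and $\Pi f$.

\begin{theorem}\label{th:nearest}
Let $f\in C_b^\infty(\R^d)$ and $g=\Pi f$. Then
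$$
\lambda\,m(f\ne g)\le\|\nabla g\|_1\le\|\nabla f\|_1.
$$
\end{theorem}

\begin{proof}
By Rademacher's theorem $g$ is differentiable almost everywhere. For the first inequality it suffices to show that $|\nabla g(x)|=\lambda$ at each point of differentiability with $f(x)\ne g(x)$. By symmetry assume $f(x)>g(x)$, and let $B$ be a closed ball centered at $x$ on which $f>g$. Put $v=g$ outside $B$ and
$$
v(z)=\min_{y\in\partial B}\bigl(g(y)+\lambda|z-y|\bigr),\qquad z\in B.
$$
Then $v\ge g$, with equality on $\partial B$, and $v$ is $\lambda$-Lipschitz on $\R^d$. By \eqref{eq:vi} we have $\int_B(f-g)(v-g)\,dm\le0$, so $v=g$ by continuity. In particular $g(x)-g(y)=\lambda|x-y|$ for some $y\in\partial B$. Since $B$ can be arbitrarily small, $|\nabla g(x)|=\lambda$.

For the second inequality, work on $\R^d\times\R^d$ and rotate each coordinate plane $(x_k,y_k)$ through the angle $\theta/\sqrt{q_k}$, so that $x_k$ becomes
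$$
x_k(\theta)=x_k\cos(\theta/\sqrt{q_k})+y_k\sin(\theta/\sqrt{q_k}).
$$
This map is an isometry preserving $m\otimes m$, so composition with it commutes with the projection. The projection of $(x,y)\mapsto f(x)$ is $g(x)$. Hence the projection of $f(x(\theta))$ is $g(x(\theta))$, and Lemma~\ref{le:projection} gives
$$
\|g(x(\theta))-g(x)\|_{L^1(m\otimes m)}\le\|f(x(\theta))-f(x)\|_{L^1(m\otimes m)}.
$$
Divide by $\theta$ and let $\theta\downarrow0$. Both functions are Lipschitz, so by dominated convergence
$$
\|\langle\nabla g(x),Q^{-1/2}y\rangle\|_{L^1(m\otimes m)}\le\|\langle\nabla f(x),Q^{-1/2}y\rangle\|_{L^1(m\otimes m)}.
$$
As $Q^{-1/2}y$ is a standard Gaussian vector, the two sides equal $\sqrt{2/\pi}\,\|\nabla g\|_1$ and $\sqrt{2/\pi}\,\|\nabla f\|_1$.
\end{proof}

\section{Main results}

\subsection{The Wiener space}

Let $\mu$ be a nondegenerate centered Gaussian measure on a separable Banach space $\cW$, with Cameron--Martin space $\cH$; see \cite{Bogachev} for background. We write $\nabla$ for the gradient along $\cH$, and $L$ for the generator of the semigroup
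$$
T_tf(x)=\int f\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,d\mu(y).
$$
The spaces $W^{1,p}$ and $W^{1,L\log L}$ are the completions of the smooth cylindrical functions in the norm $\|f\|+\|\nabla f\|$, where $\|\cdot\|$ is the norm of $L^p$ or $L\log L$.

Choose functionals $x\mapsto x_k$ in $\cW^*$ that form an orthonormal basis of the closure of $\cW^*$ in $L^2(\mu)$. These coordinates are independent standard Gaussian variables, and $|h|_{\cH}^2=\sum_kh_k^2$ for $h\in\cH$. On functions of $x_1,\dots,x_d$ the operators $\nabla$, $T_t$ and $L$ are those of Section~3 with $Q=I$. Both the polynomials and the $C_b^\infty$ functions of finitely many coordinates are dense in $W^{1,2}$, and hence in $W^{1,L\log L}$ and $W^{1,1}$.

The following theorem is \cite[Theorem 4.6]{Sha} with $C=1$.

\begin{theorem}\label{th:main}
Let $f\in W^{1,L\log L}$. Then $f\in D_1(\sqrt{-L})$, and there is a Borel set $\Omega_f$ of full measure such that
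$$
|f(x)-f(y)|\le|x-y|_{\cH}\bigl(M(x)+M(y)\bigr)
$$
whenever $x,y\in\Omega_f$ and $x-y\in\cH$, where
$$
M=\sup_{t>0}\frac1t\int_0^tT_s|\sqrt{-L}f|\,ds+\sup_{t>0}\frac1t\int_0^tT_s|\nabla f|\,ds.
$$
Moreover, $\mu(M>\lambda)\le C\|\nabla f\|_{L\log L}/\lambda$ for all $\lambda>0$, with an absolute constant $C$.
\end{theorem}

\begin{proof}
Take polynomials $f_n\to f$ in $W^{1,L\log L}$. By Theorem~\ref{th:meyer} the sequence $\sqrt{-L}f_n$ converges in $L^1$. Thus $f\in D_1(\sqrt{-L})$ and \eqref{eq:shigekawa} holds, so the last assertion follows from Proposition~\ref{pr:hopf}.

The functions $u_n=|\nabla f_n|+|\sqrt{-L}f_n|$ converge in $L^1$ to $u=|\nabla f|+|\sqrt{-L}f|$, where we fix Borel versions. By Proposition~\ref{pr:hopf}, $|u_n-u|^*\to0$ in measure. Along a subsequence, $f_n\to f$ and $|u_n-u|^*\to0$ at all points of a Borel set $\Omega_f$ of full measure. Theorem~\ref{th:pointwise} gives
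$$
|f_n(x)-f_n(y)|\le|x-y|_{\cH}\bigl(u_n^*(x)+u_n^*(y)\bigr)
$$
for all $x,y$ with $x-y\in\cH$. Since $u_n^*\le M+|u_n-u|^*$ everywhere, it remains to let $n\to\infty$.
\end{proof}

For $f\in L^1(\mu)$ put
$$
V(f):=\inf\Bigl\{\liminf_n\|\nabla f_n\|_1:\ f_n\in W^{1,1},\ f_n\to f\text{ in }L^1\Bigr\}.
$$
Clearly $V(f)\le\|\nabla f\|_1$ on $W^{1,1}$, and in particular on $W^{1,L\log L}$. For $f\in BV$ the number $V(f)$ is the total variation of $f$, see \cite{AMMP}. So the next theorem contains \cite[Theorem 4.7]{Sha} and extends it to $W^{1,1}$ and $BV$.

\begin{theorem}\label{th:lusin}
Let $f\in L^1(\mu)$ with $V(f)<\infty$, and let $\lambda>0$. There is a Borel function $g$ such that
$$
|g(x+h)-g(x)|\le\lambda|h|_{\cH}\qquad\text{for all }x\in\cW,\ h\in\cH,
$$
and $\mu(f\ne g)\le V(f)/\lambda$.
\end{theorem}

\begin{proof}
Take $C_b^\infty$ functions $f_n$ of finitely many coordinates with $f_n\to f$ in $L^1$ and $\|\nabla f_n\|_1\to V(f)$, and put $g_n=\Pi f_n$. Dummy variables do not affect $\Pi$, so Lemma~\ref{le:projection} gives $\|g_n-g_j\|_1\le\|f_n-f_j\|_1$. Passing to a subsequence, we may assume that almost everywhere $f_n\to f$ and $g_n$ has a finite limit.

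Each $g_n$ satisfies the required Lipschitz bound. Hence the Borel set where $\limsup_ng_n$ is finite is invariant under shifts from $\cH$. Let $g=\limsup_ng_n$ on this set and $g=0$ elsewhere. Then $g$ satisfies the same bound. At almost every point where $f\ne g$ we have $f_n\ne g_n$ for all large $n$. By Fatou's lemma and Theorem~\ref{th:nearest},
\[
\mu(f\ne g)\le\liminf_n\mu(f_n\ne g_n)\le V(f)/\lambda.\qedhere
\]
\end{proof}

\begin{remark}\label{re:domain}
Like its counterpart in \cite{Sha}, the pointwise estimate of Theorem~\ref{th:main} holds for all $f\in W^{1,1}\cap D_1(\sqrt{-L})$. The proof only needs polynomials $f_n$ with $f_n\to f$ in $W^{1,1}$ and $\sqrt{-L}f_n\to\sqrt{-L}f$ in $L^1$. The operators $S_r$ from \eqref{eq:S} preserve polynomials, are contractions of $L^1$ and $W^{1,1}$, and tend strongly to the identity in both spaces. By \eqref{eq:identity}, $\|S_r\sqrt{-L}v\|_1\le2\|v\|_1/r$ for $v\in D_1(\sqrt{-L})$. So one can take $f_n=S_{1/n}p_n$, where $p_n$ are polynomials with $\|p_n-f\|_{W^{1,1}}\le n^{-2}$.
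\end{remark}

\begin{remark}
The constant in Theorem~\ref{th:lusin} is optimal already on the line. For $f=\mathbf 1_{(0,\infty)}$ we have $V(f)=(2\pi)^{-1/2}$. Every $\lambda$-Lipschitz function differs from $f$ on an interval of length $1/\lambda$ whose closure contains $0$. The measure of such an interval is $(1+o(1))V(f)/\lambda$ as $\lambda\to\infty$.
\end{remark}

\subsection{Da Prato's setting}

Now let $m$ be a nondegenerate centered Gaussian measure with covariance $Q$ on a separable Hilbert space $H$. The Sobolev spaces and the functional $V$ are defined as above, with the gradient taken in $H$. Formula \eqref{eq:mehler} still defines a semigroup $T_t=e^{tL}$. The one used in \cite{ABT} and \cite{Sha} is $P_t=T_{t/2}$, with generator $\mathcal L=L/2$. The following theorem contains \cite[Theorems 4.11 and 4.12]{Sha}.

\begin{theorem}\label{th:daprato}
{\rm (i)} We have $W^{1,L\log L}(H,m)\subset D_1(\sqrt{-\mathcal L})$. For every $f\in W^{1,1}(H,m)\cap D_1(\sqrt{-\mathcal L})$ there is a set of full measure on which
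$$
|f(x)-f(y)|\le\sqrt2\,|x-y|\bigl(M(x)+M(y)\bigr),
$$
where
$$
M=\sup_{t>0}\frac1t\int_0^tP_s|\sqrt{-\mathcal L}f|\,ds+\sup_{t>0}\frac1t\int_0^tP_s|\nabla f|\,ds.
$$

{\rm (ii)} If $f\in L^1(m)$, $V(f)<\infty$ and $\lambda>0$, then there is a $\lambda$-Lipschitz function $g$ on $H$ with $m(f\ne g)\le V(f)/\lambda$.
\end{theorem}

\begin{proof}
Take coordinates in an orthonormal eigenbasis of $Q$, with eigenvalues $q_k$. Functions of finitely many coordinates are covered by Section~3, where no constant depends on the $q_k$. So the proofs of Theorems~\ref{th:main} and~\ref{th:lusin} and of Remark~\ref{re:domain} apply with $H$ in place of both $\cW$ and $\cH$. Finally, $P_t$ and $T_t$ have the same maximal function \eqref{eq:star}, and $\sqrt{-L}=\sqrt2\,\sqrt{-\mathcal L}$.
\end{proof}

\end{document}
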